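\documentclass[onecolumn]{aa}
\usepackage{txfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newcommand{\LE}{\Lambda_{\mathrm{E}}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{Scale invariant cosmology: the rigidity of the vacuum in Weyl's geometry and the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Rigidity of the vacuum}
\institute{}

\abstract
{The relations between the cosmological constant $\LE$ and the scale factor $\lambda$ in scale invariant cosmology rest on four assumptions: an integrable Weyl geometry, a cosmological term $\lambda^2\LE$, a flat metric, and a factor $\lambda$ depending on time alone.}
{We determine what the scale invariance of the empty space implies when all four are removed.}
{We only require that a solution of Einstein's vacuum equations also solves the scale covariant vacuum equation, with an arbitrary Weyl vector and an arbitrary cosmological function. Two algebraic compatibility conditions are derived and analysed.}
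{The Weyl vector is necessarily a gradient. In geometrical terms, every Einstein--Weyl structure in the conformal class of a four-dimensional Lorentzian Einstein metric is closed. The proof is local and assumes no symmetry or genericity. For a Ricci-flat metric and a non-zero cosmological term, flatness and the form $\lambda^2\LE$ follow as well. One scalar equality at one event then gives $\lambda=\sqrt{3/\LE}\,/\,t$.}
{}

\maketitle

\section{Introduction}

\citet{Maeder16} proposed that the empty space is scale invariant at large scales. He required the Minkowski metric, which solves Einstein's vacuum equations, to solve also the scale covariant equation of \citet{Dirac73} and \citet{Canu77}. This gave
\begin{equation}
3\,\frac{\dot\lambda^2}{\lambda^2}=\lambda^2\LE\,,\qquad
2\,\frac{\ddot\lambda}{\lambda}-\frac{\dot\lambda^2}{\lambda^2}=\lambda^2\LE\,,\qquad
\lambda=\sqrt{\frac{3}{\LE}}\;\frac1t\,.
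\label{maeder}
\end{equation}
These relations were built into cosmological models \citep{Maeder17} and recovered from an action \citep{MG23}, and they remain the gauge condition of the theory \citep{GM25,CM26}. In all these works the Weyl vector is taken to be a gradient, $\kappa_a=-\partial_a\ln\lambda$, the cosmological term is $\lambda^2\LE$, and the gauge is fixed on a flat background with $\lambda=\lambda(t)$.

The first assumption is the deepest one. In the geometry of \citet{Weyl18}, $\kappa_a$ is arbitrary. The transport of lengths then depends on the path, which was the ground of Einstein's objection, and no scale factor exists. Integrability is usually postulated in order to avoid this.

Part of the question is settled in the geometrical literature. When $\kappa_a$ is a gradient, one deals with two conformally related Einstein metrics. These were classified by \citet{Brink25}, see also \citet{KR09}. For a general $\kappa_a$, one deals with an Einstein--Weyl structure, which is called closed if $\kappa_a$ is locally a gradient. \citet{ET97} showed that such structures are closed on conformally flat four-manifolds, and \citet{Cald01} showed that on self-dual Riemannian four-manifolds they are closed or locally hypercomplex. Other closedness results need a generic Weyl tensor and a condition on its divergence \citep{KNT85,Moy26}, or a connection preserving a splitting of the tangent space \citep{Lee26}. None of these covers a general Einstein space-time. There is also good reason to be cautious: curved Einstein four-manifolds with non-closed Einstein--Weyl structures do exist in Riemannian signature \citep{CT01,AG02}.

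We prove that there are none in Lorentzian signature. To our knowledge this is new. It extends the theorem of Eastwood and Tod from conformally flat space-times to all Einstein space-times, and Brinkmann's classification to the full geometry of Weyl. As a consequence, the first three assumptions behind (\ref{maeder}) can be deduced, and the fourth reduces to the value of one constant.

Section 2 sets up the equations and the notation. Section 3 contains the proof of integrability and the relations between $\lambda$ and $\LE$ that follow from it. The conclusions are in Sect. 4.

\section{The basic equations in the full geometry of Weyl}

\subsection{The equation of the empty space}

Space-time is four-dimensional, connected and simply connected (otherwise one passes to its universal cover). The signature is $(+,-,-,-)$, the velocity of light is unity, and all fields are smooth. The indices $a,\dots,e$ refer to space-time. We write $\sca uv=g_{ab}u^av^b$, $\kappa^2=\sca\kappa\kappa$, and $(Xv)_a=X_{ab}v^b$. The Levi-Civita derivative $\nabla$ obeys $[\nabla_a,\nabla_b]v_c=R_{abcd}v^d$.

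We make two hypotheses. The first is that $g_{ab}$ is a vacuum solution of General Relativity, with a cosmological constant $\Lambda_0$ of any value:
\begin{equation}
R_{abcd}=W_{abcd}-s_0\,(g_{ac}g_{bd}-g_{ad}g_{bc})\,,\qquad s_0=\Lambda_0/3\,,
\label{einstein}
\end{equation}
where $W_{abcd}$ is the Weyl tensor. The second is that the same metric solves the scale covariant vacuum equation, for some real covector $\kappa_a$ and some function $\Lambda(x)$. The difference of the two field equations is
\begin{equation}
\nabla_a\kappa_b+\nabla_b\kappa_a+2\kappa_a\kappa_b-2g_{ab}\nabla^c\kappa_c+g_{ab}\,\kappa^2=(\Lambda-\Lambda_0)\,g_{ab}\,.
\label{vac}
\end{equation}
\citet{Maeder16} solved this equation for a flat metric, $\Lambda_0=0$, $\kappa_a=-\partial_a\ln\lambda(t)$ and $\Lambda=\lambda^2\LE$. From now on, only (\ref{einstein}) and (\ref{vac}) are assumed.

Let $F_{ab}=\frac12(\nabla_a\kappa_b-\nabla_b\kappa_a)$ and $f=\frac14(\nabla^c\kappa_c+\kappa^2)$. The trace-free part and the trace of (\ref{vac}) are
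\begin{align}
\nabla_a\kappa_b&=F_{ab}-\kappa_a\kappa_b+f\,g_{ab}\,,\label{ew}\\
\Lambda&=3s\,,\qquad s\equiv s_0+\kappa^2-2f\,.\label{s}
\end{align}
Equation (\ref{ew}) is the Einstein--Weyl equation on the background (\ref{einstein}). The geometry is integrable when $F_{ab}=0$.

\subsection{Co-covariant derivatives}

We give each tensor a dimension $m$, counted in inverse lengths. It is 0 for $g$, 1 for $\kappa$, and 2 for $F$, $W$, $f$ and $s$, and dimensions add in products. The co-covariant derivative is
\begin{equation}
D_cX=\nabla_cX+m\,\kappa_cX+A_c\cdot X\,,\qquad (A_c)_{ab}=\kappa_ag_{cb}-g_{ca}\kappa_b\,,
\label{D}
\end{equation}
where the skew matrix $A_c$ acts on every index of $X$. This derivative obeys the Leibniz rule, annihilates $g$, and raises the dimension by one. Its commutator is
\begin{equation}
[D_a,D_b]X=\Omega_{ab}\cdot X+2m\,F_{ab}X\,,
\label{comm}
\end{equation}
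with $\Omega_{ab}=R_{ab}+\nabla_aA_b-\nabla_bA_a+[A_a,A_b]$, where $R_{ab}$ here stands for the matrix $(R_{abcd})$. Inserting (\ref{einstein}), (\ref{ew}) and (\ref{s}), we get
\begin{equation}
\Omega_{ab,cd}=W_{abcd}-s\,(g_{ac}g_{bd}-g_{bc}g_{ad})+g_{ac}F_{bd}-g_{bc}F_{ad}+g_{bd}F_{ac}-g_{ad}F_{bc}\,.
\label{Omega}
\end{equation}
Equation (\ref{ew}) and the Bianchi identity $\nabla^aW_{abcd}=0$ become
\begin{align}
D_a\kappa_b&=F_{ab}+\kappa_a\kappa_b+(f-\kappa^2)\,g_{ab}\,,\label{Dk}\\
D^aW_{abcd}&=-\kappa^aW_{abcd}\,.\label{DW}
\end{align}
In (\ref{DW}), the dimension contributes $2$ to the coefficient, the first index $-3$, the second $+1$, and the last two together $-1$ by the cyclic identity.

\subsection{Self-dual components}

In an orthonormal frame, a vector is represented by the $2\times2$ matrix $v=v^0+v^k\sigma_k$, where the $\sigma_k$ are the Pauli matrices. Real vectors are Hermitian, and
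\begin{equation}
\sca uv=\tfrac12\,(u_{11}v_{22}+u_{22}v_{11}-u_{12}v_{21}-u_{21}v_{12})\,,\qquad \sca vv=\det v\,.
\label{prod}
\end{equation}
The skew operators $I_kv=-\mathrm{i}\sigma_kv$ form a basis of the self-dual two-forms. Their complex conjugates $\bar I_kv=\mathrm{i}v\sigma_k$ commute with them. The indices $i,k,l,n,p$ run from 1 to 3 and are summed when repeated. We have $I_iI_k=-\delta_{ik}+\epsilon_{ikl}I_l$. The products $S_{in}=I_i\bar I_n$ are symmetric and trace-free, and
\begin{equation}
I_i^{ab}I_{k\,ab}=4\delta_{ik}\,,\qquad I_i^{ab}\bar I_{n\,ab}=0\,,\qquad S_{in}^{ab}S_{kp\,ab}=4\delta_{ik}\delta_{np}\,.
\label{norms}
\end{equation}
The standard decompositions of $F$ and $W$ are
\begin{equation}
F=\phi+\bar\phi\,,\qquad \phi=\phi_iI_i\,,\qquad W_{abcd}=\Psi_{ik}\,I_{i\,ab}I_{k\,cd}+\mathrm{c.c.}\,,
\end{equation}
with $\Psi_{ik}$ symmetric and trace-free. The trace-free part of $F^2$ is
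\begin{equation}
T=F^2+\tfrac14F_{de}F^{de}\,g=2\phi\bar\phi=2\phi_i\bar\phi_nS_{in}\,.
\label{T}
\end{equation}
We shall use the following consequences of the multiplication table, and their conjugates:
\begin{equation}
I_kI_iI_k=I_i\,,\qquad \Psi_{kl}I_kI_l=0\,,\qquad \Psi_{kl}I_kI_iI_l=-2\Psi_{ik}I_k\,.
\label{alg}
\end{equation}
Moreover, for all vectors $u$ and $v$,
\begin{equation}
\sca u{I_iv}\,I_iv=\sca vv\,u-\sca vu\,v\,.
\label{compl}
\end{equation}
Indeed, if $v$ is not null, then $v$ and the $I_iv$ form an orthogonal basis of vectors of equal square. The null case follows by continuity.

Since $A_c$ is skew, $D$ preserves the self-dual forms and their multiplication table. We let $D$ act on the indices $i,k,\dots$ through this induced connection, so that the $I_i$ and $\bar I_n$ commute with $D$.

Finally, a triple $\xi_i$ is identified with the traceless matrix $\xi=-\mathrm{i}\xi_k\sigma_k$. Then $\xi\cdot\eta\equiv\xi_i\eta_i=-\frac12\tr(\xi\eta)$, and $\Psi(\xi)$ denotes the traceless matrix with components $\Psi_{ik}\xi_i$. The operator $\phi$ acts by $v\mapsto\phi v$ and $\bar\phi$ by $v\mapsto v\phi^\dagger$. A change of frame acts by $v\mapsto LvL^\dagger$ and $\phi\mapsto L\phi L^{-1}$, with $L\in SL(2,\mathbb C)$. The elementary matrices are denoted by $e_{AB}$.

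\section{Consequences of the scale invariance of a general empty space}

\subsection{The derivatives of the length curvature}

We differentiate (\ref{ew}) repeatedly, which is the method of \citet{ET97}. The identities of this subsection are known in substance from that work and from \citet{Cald01}, and we derive them in the form needed. Define the vector of dimension 3
\begin{equation}
J_a=-\tfrac12D_as=-\tfrac12\partial_as-s\,\kappa_a\,.
\label{J}
\end{equation}
Differentiating (\ref{s}) with the help of (\ref{ew}) gives
\begin{equation}
J=P-F\kappa\,,\qquad P_a\equiv\partial_af+(f-s_0)\,\kappa_a\,.
\label{P}
\end{equation}
We insert (\ref{ew}) in $[\nabla_a,\nabla_b]\kappa_c=R_{abcd}\kappa^d$ and use $\nabla_{[a}F_{bc]}=0$. The result is
\[
\nabla_cF_{ab}+2\kappa_cF_{ab}+\kappa_aF_{cb}+\kappa_bF_{ac}=-W_{abcd}\kappa^d+P_ag_{bc}-P_bg_{ac}\,.
\]
Adding $g_{ac}(F\kappa)_b-g_{bc}(F\kappa)_a$ to both sides, we obtain
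\begin{equation}
D_cF_{ab}=-W_{abcd}\kappa^d+J_ag_{bc}-J_bg_{ac}\,.
\label{DF}
\end{equation}
In particular, $D^aF_{ab}=-3J_b$ and $D_{[c}F_{ab]}=0$.

We now compute $g^{ea}[D_e,D_c]F_{ab}$ in two ways. By (\ref{Dk}), (\ref{DW}) and (\ref{DF}), the terms $W\kappa\kappa$ cancel and it equals
\[
-W_{abcd}F^{ad}+2D_cJ_b+g_{bc}\,D^aJ_a\,.
\]
By (\ref{comm}) and (\ref{Omega}), the two indices and the dimension of $F$ contribute respectively
\[
\big[-3sF_{cb}+2(F^2)_{cb}\big]+\big[-W_{abcd}F^{ad}+sF_{cb}-2(F^2)_{cb}-g_{cb}F_{de}F^{de}\big]-4(F^2)_{cb}\,.
\]
We equate the two expressions. The trace gives $D^aJ_a=0$, and there remains
\begin{equation}
D_aJ_b=-s\,F_{ab}-2\,T_{ab}\,.
\label{DJ}
\end{equation}
The self-dual parts of (\ref{DF}) and (\ref{DW}) are the vector equations
\begin{equation}
D\phi_i=-\Psi_{ik}I_k\kappa-\tfrac12I_iJ\,,\qquad I_kD\Psi_{ik}=-\Psi_{ik}I_k\kappa\,.
\label{Dphi}
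\end{equation}

\subsection{Two algebraic conditions}

The essential point is that two further differentiations give conditions which contain no derivative of the Weyl tensor.

We start from $[D_a,D_c]J_b=\Omega_{ac,bd}J^d+6F_{ac}J_b$ and contract it with $\frac14I_i^{ac}$. Let $\simeq$ denote equality up to a term $I_iw$, where the vector $w$ does not depend on $i$. For example, $FI_iv\simeq-2\phi_iv$, because $\phi I_i+I_i\phi=-2\phi_i$ and $\bar\phi$ commutes with $I_i$. By (\ref{Omega}), the right-hand side is
\begin{equation}
\big(\Psi_{ik}I_k-\tfrac12sI_i+\tfrac12[I_i,F]\big)J+6\phi_iJ\;\simeq\;\Psi_{ik}I_kJ+7\phi_iJ\,.
\label{rhs}
\end{equation}
By (\ref{DJ}), the left-hand side is $I_i^{ac}\,(J_aF_{cb}-\frac12sD_aF_{cb}-D_aT_{cb})$. Using $D_{[c}F_{ab]}=0$ in the second term and (\ref{T}) in the third, we find that its three terms are
\begin{align*}
FI_iJ&\simeq-2\phi_iJ\,,\\
s\,D\phi_i&\simeq-s\,\Psi_{ik}I_k\kappa\,,\\
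2\bar I_nI_kI_i\,D(\phi_k\bar\phi_n)&\simeq-4\bar\phi\,D\phi_i-4\phi_i\,\bar I_nD\bar\phi_n
\simeq4\Psi_{ik}I_k\bar\phi\kappa-6\phi_iJ\,.
\end{align*}
The last step uses $\bar I_nD\bar\phi_n=\frac32J$, which follows from (\ref{alg}) and (\ref{Dphi}). We set
\begin{equation}
V=J+s\kappa-4\bar\phi\kappa\,.
\label{V}
\end{equation}
Comparison with (\ref{rhs}) gives $\Psi_{ik}I_kV+15\phi_iJ+I_iw=0$ for some $w$. Multiplying by $I_i$ and summing, we find $w=5\phi J$. The first condition is thus
\begin{equation}
\Psi_{ik}I_kV+15\,\phi_iJ+5\,I_i\phi J=0\,.
\label{C1}
\end{equation}

To obtain the second one, we apply $\bar I_n^{ac}D_a$ to the component $c$ of (\ref{C1}). The derivative falls on four factors.

(i) On $\Psi_{ik}$, by (\ref{Dphi}), it gives
\[
\sca{D\Psi_{ik}}{\bar I_nI_kV}=-\Psi_{ik}\sca\kappa{S_{kn}V}\,.
\]

(ii) On $V$, it gives $\Psi_{ik}S_{kn}^{ad}D_aV_d$. In $D_aV_d$, the term $-sF$ from (\ref{DJ}) cancels the term $sF$ from $sD\kappa$, and the term $-2T$ from (\ref{DJ}) cancels the term $2T$ from $-4\bar\phi D\kappa$. Up to multiples of $g_{ad}$ and $\bar\phi_{ad}$, which are orthogonal to $S_{kn}$, we are left with
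\[
D_aV_d=-2J_a\kappa_d+\kappa_a(V-J)_d+4\bar\Psi_{pl}(\bar I_l\kappa)_a(\bar I_p\kappa)_d+2(\bar I_pJ)_a(\bar I_p\kappa)_d+\dots
\]
With (\ref{alg}), this contribution is
\[
\Psi_{ik}\,\big[\sca\kappa{S_{kn}V}-5\sca\kappa{S_{kn}J}+8\bar\Psi_{np}\sca\kappa{S_{kp}\kappa}\big]\,.
\]

(iii) On $\phi$, by (\ref{alg}) and (\ref{Dphi}), it gives
\[
15\sca{D\phi_i}{\bar I_nJ}+5\sca{D\phi_k}{\bar I_nI_iI_kJ}
=(15-10)\,\Psi_{ik}\sca\kappa{S_{kn}J}+\big(\tfrac{15}2+\tfrac52\big)\sca J{S_{in}J}\,.
\]

(iv) On $J$, by (\ref{norms}) and (\ref{DJ}), it gives
\[
\big(10\,\phi_i\bar I_n+5\,\epsilon_{ikl}\phi_kS_{ln}\big)^{ad}D_aJ_d=-40\,s\,\phi_i\bar\phi_n\,,
\]
since the contribution of $T$ is proportional to $\epsilon_{ikl}\phi_k\phi_l=0$.

In the sum, the terms in $V$ and the terms bilinear in $\kappa$ and $J$ cancel. The second condition is
\begin{equation}
4\,\Psi_{ik}\bar\Psi_{np}\sca\kappa{S_{kp}\kappa}+5\sca J{S_{in}J}=20\,s\,\phi_i\bar\phi_n\,.
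\label{C2}
\end{equation}
In matrix form, (\ref{C1}) and (\ref{C2}) state that, for all traceless $\xi$ and $\eta$,
\begin{gather}
\Psi(\xi)\,V=-5\,\big[\,3(\phi\cdot\xi)+\xi\phi\,\big]\,J\,,\label{M1}\\
4\sca\kappa{\Psi(\xi)\,\kappa\,\Psi(\eta)^\dagger}+5\sca J{\xi J\eta^\dagger}=20\,s\,(\phi\cdot\xi)\,\overline{(\phi\cdot\eta)}\,.\label{M2}
\end{gather}

\subsection{The integrability of the geometry}

Suppose that $F\neq0$ on some open set. We show that this is contradictory.

The vector $J$ cannot vanish on an open subset, for (\ref{DJ}) would give $T=0$ there, hence $\phi=0$ by (\ref{T}), and $F=0$. By (\ref{J}), $s$ cannot vanish on an open subset either, and clearly neither can $\kappa$. After shrinking the set, $\phi$, $J$, $s$ and $\kappa$ are all nowhere zero. After shrinking it again, $J$ is either nowhere null or everywhere null. In what follows, special frames are used only at individual events, and only frame-independent relations are differentiated.

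\subsubsection{The vector $J$ is not null}

The matrix $J$ is invertible. With $q=VJ^{-1}$, Eq. (\ref{M1}) reads
\begin{equation}
\Psi(\xi)\,q=-5\,\big[\,3(\phi\cdot\xi)+\xi\phi\,\big]\,.
\label{q}
\end{equation}
The determinant of the bracket is $3(\phi\cdot\xi)^2+(\xi\cdot\xi)(\phi\cdot\phi)$. It is non-zero if we take $\xi\cdot\xi=0$ and $\phi\cdot\xi\neq0$, so $q$ is invertible. The choice $\xi=\phi$ gives
\begin{equation}
\Psi(\phi)=-10\,(\phi\cdot\phi)\,q^{-1}\,.
\label{qq}
\end{equation}
If $\phi\cdot\phi$ vanished on an open set, we would have there $\Psi(\phi)=0$ and, by (\ref{Dphi}), $0=\phi_iD\phi_i=-\frac12\phi J$. This is impossible for $J$ invertible. We may therefore assume $\phi\cdot\phi\neq0$.

By (\ref{qq}), $q^{-1}$ is traceless. We multiply (\ref{q}) on the right by $q^{-1}$ and take the trace. This gives $\tr(\xi\phi q^{-1})=0$ for all traceless $\xi$, so that $\phi q^{-1}$ is a non-zero multiple of the identity, say $\psi/5$. Hence
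\begin{equation}
\psi V=5\phi J\,,\qquad\text{and}\qquad\Psi(\xi)=-\psi\,\xi\quad\text{if}\quad\phi\cdot\xi=0\,.
\label{typeD}
\end{equation}

Choose a frame in which $\phi$ is diagonal. Then $e_{12}$ and $e_{21}$ are orthogonal to $\phi$. We take for $\xi$ and $\eta$ in (\ref{M2}) the four pairs formed with these two matrices. By (\ref{prod}), we get
\begin{equation}
4\,|\psi|^2\,(\kappa_{AB})^2+5\,(J_{AB})^2=0\qquad\text{for each entry } AB\,.
\end{equation}
The diagonal entries are real, so they vanish. For the others, $J_{21}/\kappa_{21}$ is purely imaginary. It follows that
\begin{equation}
\sca\kappa J=-\mathrm{Re}\,(\overline{\kappa_{21}}\,J_{21})=0\,.
\label{orth}
\end{equation}
Thus $\kappa$ and $J$ form an orthogonal basis of the off-diagonal matrices. The skew operator $\bar\phi$ preserves this plane, so $\bar\phi\kappa$ is a multiple of $J$. The scalar product of $\psi V=5\phi J$ with $J$ gives $\sca JJ=4\sca J{\bar\phi\kappa}$, and therefore
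\begin{equation}
J=4\bar\phi\kappa\,.
\label{Jk}
\end{equation}

Relation (\ref{orth}) holds on an open set. Its derivative along $\kappa$ is, by (\ref{Dk}) and (\ref{DJ}),
\[
\sca\kappa{\phi J}+\sca\kappa{\bar\phi J}-2\sca\kappa{T\kappa}=0\,.
\]
By (\ref{T}) and (\ref{Jk}), the first and last terms cancel, and the middle one equals $-\frac14\sca JJ$. Hence $J$ is null, which is a contradiction.

\subsubsection{The vector $J$ is null}

The derivative of $\sca JJ=0$ is $sFJ+2TJ=0$, that is
\[
s\,(\phi J+J\phi^\dagger)+4\,\phi J\phi^\dagger=0\,.
\]
Choose a frame in which $J=J_0e_{11}$, with $J_0$ real and non-zero. The entry 22 of this equation gives $\phi_{21}=0$. With the entry 11, we have
\begin{equation}
\phi=\begin{pmatrix}z&\nu\\0&-z\end{pmatrix}\,,\qquad s\,(z+\bar z)+4|z|^2=0\,.
\label{z}
\end{equation}
This implies $s+4\bar z\neq0$, since $z=-s/4$ would give $s^2=0$. Two cases of (\ref{M1}) will be needed:
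\begin{equation}
\Psi(\sigma_3)\,V=10\,z\,J_0\,e_{11}\,,\qquad
\Psi(e_{21})\,V=5J_0\,\big(\tfrac32\nu\,e_{11}-z\,e_{21}\big)\neq0\,.
\label{two}
\end{equation}
Let $k$ be the second column of $\kappa$. The second column of $V$ is $(s+4\bar z)\,k$, while that of the right-hand side of (\ref{M1}) is zero. Therefore
\begin{equation}
\Psi(\xi)\,k=0\qquad\text{for all }\xi\,.
\label{kill}
\end{equation}
As $\kappa$ is Hermitian, $k=0$ means that $\kappa$ is parallel to $J$. Either this holds on the whole open set, or it fails everywhere on a smaller one.

\emph{First case: $\kappa$ is parallel to $J$.} Then $V$ is a multiple of $e_{11}$, and it is non-zero by (\ref{two}). Again by (\ref{two}), $\Psi(\sigma_3)e_{11}$ is a multiple of $e_{11}$. For $\xi=\eta=\sigma_3$, both terms on the left of (\ref{M2}) are thus multiples of $\sca{e_{11}}{e_{11}}=0$. The right-hand side is $20s|z|^2$, so $z=0$ and $\phi\kappa=\bar\phi\kappa=0$.

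The derivative of $\kappa^2=0$ now gives $f\kappa=0$, by (\ref{Dk}). Hence $f=0$, and $s=s_0$ is constant. By (\ref{J}), $J=-s\kappa$. Then (\ref{V}) gives $V=0$, in contradiction with (\ref{two}).

\emph{Second case: $k\neq0$.} The traceless matrices which annihilate $k$ are the multiples of one nilpotent matrix, whose image is spanned by $k$. By (\ref{kill}), the first columns of both matrices in (\ref{two}) are therefore multiples of $k$. These columns are independent unless $z=0$. Thus $z=0$, $\nu\neq0$, and $k$ is proportional to $(1,0)^{\mathrm T}$. In other words, $\kappa_{22}=0$, and $\phi$ and all the $\Psi(\xi)$ are multiples of $e_{12}$.

The first term of (\ref{M2}) is then proportional to $\sca\kappa{e_{12}\kappa e_{21}}=\frac12(\kappa_{22})^2=0$, and (\ref{C2}) reduces to
\begin{equation}
\sca J{S_{in}J}=4\,s\,\phi_i\bar\phi_n\,.
\label{plus}
\end{equation}
On the other hand, $\phi^2=0$, $\phi J=0$ and $\Psi(\xi)J=0$ hold on an open set. We differentiate $\phi J=0$ along an arbitrary vector $u$, using (\ref{DJ}) and (\ref{Dphi}). The term in $\Psi$ drops out, and we get
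\[
-\tfrac12\sca u{I_iJ}\,I_iJ+\phi\,(sF-2T)\,u=0\,.
\]
The first term is $\frac12\sca JuJ$ by (\ref{compl}), and the second is $\frac12sTu$. Hence $J_aJ_b=-sT_{ab}$, which gives
\begin{equation}
\sca J{S_{in}J}=-8\,s\,\phi_i\bar\phi_n\,.
\label{minus}
\end{equation}
Since $s\neq0$ and $\phi\neq0$, Eqs. (\ref{plus}) and (\ref{minus}) are incompatible.

All cases are excluded, and we have proved our main result.

\medskip\noindent
\textbf{Result A.} \emph{On a four-dimensional Lorentzian Einstein space-time, with any value of $\Lambda_0$, every smooth real solution $\kappa_a$ of Eq. (\ref{vac}), or of Eq. (\ref{ew}), satisfies $F_{ab}=0$.}

\subsection{Relations between the scale factor $\lambda$ and the cosmological constant $\LE$}

By Result A, a scale factor exists: $\kappa_a=-\partial_a\ln\lambda$, with $\lambda>0$ unique up to a constant factor. From here on the argument is essentially that of \citet{Brink25}, and we include it for completeness.

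With $F=0$, Eq. (\ref{DF}) gives first $J=0$ and then $W_{abcd}\kappa^d=0$. By (\ref{J}), $s/\lambda^2$ is constant, so that
\begin{equation}
\Lambda=\lambda^2\LE\,,\qquad\LE=\text{const.}
\label{LE}
\end{equation}
Put $\chi=1/\lambda$ and $C=f\chi$. Equations (\ref{ew}) and (\ref{P}) become
\begin{equation}
\nabla_a\nabla_b\chi=C\,g_{ab}\,,\qquad\partial_aC=s_0\,\partial_a\chi\,.
\label{hess}
\end{equation}
Along any curve, this is a linear homogeneous system for $(\partial_a\chi,C)$. If $\kappa$ vanishes on an open set, then so does $C$, and $\kappa$ vanishes everywhere.

Suppose that neither $\kappa$ nor $W$ vanishes identically. They are then both non-zero on some open set. There, $\Psi(\xi)\kappa=0$ for all $\xi$ by (\ref{Dphi}), so the matrix $\kappa$ is singular and $\nabla\chi$ is null. Differentiating $\sca{\nabla\chi}{\nabla\chi}=0$ gives $C=0$ on this set, and (\ref{hess}) gives $s_0=0$. Hence $C$ is constant and zero everywhere, $\nabla\chi$ is a parallel null vector, and $\Lambda=0$ by (\ref{s}).

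\medskip\noindent
\textbf{Result B.} \emph{Every solution of (\ref{einstein}) and (\ref{vac}) has $\kappa_a=-\partial_a\ln\lambda$ and $\Lambda=\lambda^2\LE$, with $\LE$ constant. Moreover, at least one of the following holds: (a) $\kappa=0$ and $\Lambda=\Lambda_0$; (b) the metric has constant curvature; (c) $\Lambda=\Lambda_0=0$ and the metric is a pp-wave, with the non-zero parallel null vector $\nabla(1/\lambda)$.}

\medskip
We now come to the situation of interest for cosmology, where $\Lambda_0=0$ and $\Lambda\neq0$ at some event. Cases (a) and (c) are excluded, so the metric is flat and $C$ is a constant. In local Minkowski coordinates, (\ref{hess}) and (\ref{s}) give
\begin{equation}
\frac1\lambda=\tfrac12C\sca xx+\sca bx+\chi_0\,,\qquad\LE=3\,\big(\sca bb-2C\chi_0\big)\,,
\label{quad}
\end{equation}
with a constant vector $b$ and a constant $\chi_0$. Conversely, each such $\lambda$ is a solution wherever it is finite and positive. The two differential relations (\ref{maeder}) are replaced by
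\begin{equation}
3\,\frac{\sca{\nabla\lambda}{\nabla\lambda}}{\lambda^2}=\lambda^2\LE+6\,C\lambda\,,\qquad
\nabla^a\nabla_a\lambda=\tfrac23\,\LE\,\lambda^3\,.
\label{gen}
\end{equation}
The first one reads $3\kappa^2-\Lambda=6C\lambda$. If its left-hand side vanishes at one event, then $C=0$. If in addition $\Lambda>0$, the vector $b$ is timelike and may be taken along the time axis.

\medskip\noindent
\textbf{Result C.} \emph{Let a Ricci-flat metric satisfy (\ref{vac}) with $\Lambda_0=0$, and let $\Lambda\neq0$ at one event. Then the metric is flat and $\lambda$ is given by (\ref{quad}). If $\Lambda=3\kappa^2>0$ at one event, then $\lambda=\sqrt{3/\LE}\,/\,t$ everywhere, for a suitable inertial time $t$, and all the relations (\ref{maeder}) hold.}

\subsection{Further remarks on the hypotheses}

The condition at one event in Result C cannot be omitted. For $C\neq0$, a translation brings (\ref{quad}) to the form $\lambda=6C/(3C^2\sca xx-\LE)$. Inside the light cone of the origin, this depends only on the Milne time $\sca xx^{1/2}$. Thus homogeneity and isotropy alone do not select the law $1/t$, unless the slices of constant time are also taken to be flat.

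The emptiness of space cannot be omitted from Result A. For $t>0$ and a constant $\varepsilon\neq0$, consider
\begin{equation}
ds^2=\theta^2-dx^2-dy^2-dz^2\,,\qquad\theta=dt+\frac{\varepsilon}{t}\,dx\,,\qquad\kappa=\frac{\theta}{t}\,.
\end{equation}
The vector dual to $\kappa$ is $t^{-1}\partial_t$, and the Lie derivative of $\theta$ along it is $-\theta/t^2$. Hence $\nabla_a\kappa_b+\nabla_b\kappa_a=-2\kappa_a\kappa_b$, and Eq. (\ref{vac}) holds with $\Lambda_0=0$ and $\Lambda=3/t^2$, exactly as for (\ref{maeder}). Yet $d\kappa=-2\varepsilon\,t^{-3}dt\wedge dx\neq0$. Equation (\ref{vac}) by itself thus admits non-integrable solutions arbitrarily close to (\ref{maeder}), and it is (\ref{einstein}) that excludes them.

The Lorentzian signature is also essential, as the examples of \citet{CT01} and \citet{AG02} show. In Riemannian signature, $\phi$ and $\bar\phi$ are independent. One of them may vanish alone, and $T=0$ no longer implies $F=0$.

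Result B applies to any vacuum region, however small. The Schwarzschild and Kerr metrics have a non-zero Weyl tensor and no parallel null vector, so they admit only $\kappa=0$ and $\Lambda=0$. \citet{GM25} observed that, on a general metric, the choice $\lambda\propto1/t$ leaves a remainder in the cancellation between the $\kappa$-terms and $\Lambda$. We see that on these metrics no choice of $\kappa_a$, integrable or not, removes this remainder for a non-zero $\Lambda$.

Our results concern the gauge condition (\ref{vac}). They do not test the cosmological models in which $\lambda\propto1/t$ is imposed and the metric is then solved for in the presence of matter. Nor do they cover theories in which $F_{ab}$ has an energy-momentum tensor of its own.

\section{Conclusions}

We have solved the equation expressing the scale invariance of the empty space on an arbitrary Einstein space-time, in the full geometry of Weyl. The main result is that the Weyl vector must be a gradient. The path dependence of lengths is therefore excluded in the empty space by the equations themselves, and the existence of a scale factor $\lambda$ need not be postulated.

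The other assumptions then follow or become explicit. The cosmological term has the form $\lambda^2\LE$ with $\LE$ constant. If it is non-zero while the metric is Ricci-flat, the metric must be that of Minkowski. The remaining freedom, apart from the choice of coordinates, lies essentially in the constant $C$ of Eq. (\ref{gen}), and the law $\lambda\propto1/t$ is the case $C=0$, $\LE>0$. The same rigidity shows that the cancellation of the cosmological term by the $\kappa$-terms cannot be exact on any Ricci-flat region with a tidal field.

\begin{thebibliography}{}
\bibitem[Apostolov \& Gauduchon(2002)]{AG02} Apostolov, V., \& Gauduchon, P. 2002, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 1, 203 [arXiv:math/0003162]
\bibitem[Brinkmann(1925)]{Brink25} Brinkmann, H. W. 1925, Math. Ann., 94, 119
\bibitem[Calderbank(2001)]{Cald01} Calderbank, D. M. J. 2001, Math. Scand., 89, 97
\bibitem[Calderbank \& Tod(2001)]{CT01} Calderbank, D. M. J., \& Tod, K. P. 2001, Differential Geom. Appl., 14, 199
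\bibitem[Canuto et al.(1977)]{Canu77} Canuto, V., Adams, P. J., Hsieh, S.-H., \& Tsiang, E. 1977, Phys. Rev. D, 16, 1643
\bibitem[Courbin \& Maeder(2026)]{CM26} Courbin, F., \& Maeder, A. 2026, arXiv:2602.04532
\bibitem[Dirac(1973)]{Dirac73} Dirac, P. A. M. 1973, Proc. R. Soc. Lond. A, 333, 403
\bibitem[Eastwood \& Tod(1997)]{ET97} Eastwood, M. G., \& Tod, K. P. 1997, J. reine angew. Math., 491, 183
\bibitem[Gueorguiev \& Maeder(2025)]{GM25} Gueorguiev, V. G., \& Maeder, A. 2025, arXiv:2502.02282
\bibitem[Kozameh et al.(1985)]{KNT85} Kozameh, C. N., Newman, E. T., \& Tod, K. P. 1985, Gen. Relativ. Gravit., 17, 343
\bibitem[K\"uhnel \& Rademacher(2009)]{KR09} K\"uhnel, W., \& Rademacher, H.-B. 2009, Results Math., 56, 421
\bibitem[Lee(2026)]{Lee26} Lee, J. W. 2026, arXiv:2608.29318
\bibitem[Maeder(2016)]{Maeder16} Maeder, A. 2016, Scale invariant cosmology I: the vacuum and the cosmological constant, arXiv e-print
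\bibitem[Maeder(2017)]{Maeder17} Maeder, A. 2017, ApJ, 834, 194
\bibitem[Maeder \& Gueorguiev(2023)]{MG23} Maeder, A., \& Gueorguiev, V. G. 2023, Symmetry, 15, 1966
\bibitem[Moy(2026)]{Moy26} Moy, T. 2026, arXiv:2608.17847
\bibitem[Weyl(1918)]{Weyl18} Weyl, H. 1918, Sitzungsber. Preuss. Akad. Wiss. Berlin, 465 (with an addendum by A. Einstein)
\end{thebibliography}

\end{document}
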